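\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mab}{M^+_{\mathrm{ab}}}
\newcommand{\Mcyc}{M^+_{\mathrm{cyc}}}
\newcommand{\s}{\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{\bf Remark}

\begin{document}

\title[Conformal automorphisms of pseudo-real Riemann surfaces]{Cyclic and abelian groups of conformal automorphisms\\ of pseudo-real Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann surfaces, Group actions, Pseudo-real surfaces, Fields of moduli}
\subjclass[2020]{30F10, 14H37, 20H10, 11N25}

\begin{abstract}
Bujalance, Cirre and Conder found the largest orders of the cyclic and the abelian groups that act on a pseudo-real Riemann surface of genus $g$ and contain anticonformal elements. We solve the corresponding two problems for groups of conformal automorphisms, in every genus. It follows that their lower bound $g$ for the abelian case is attained in infinitely many genera, which was known only under a conjecture on prime numbers, and we count these genera asymptotically. We also prove that a complex curve of genus $g\geqslant 2$ with an automorphism of order greater than $g+1$ can be defined over its field of moduli. This threshold is optimal for almost all $g$.
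\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Bounding the order of a group of automorphisms in terms of the genus is one of the oldest problems in the theory of algebraic curves.

Throughout, $S$ is a compact Riemann surface of genus $g\geqslant 2$. We write $\Aut(S)$ for its group of conformal automorphisms, and $\Aut^{\pm}(S)$ for the group that includes the anticonformal ones. A cyclic subgroup of $\Aut(S)$ has order at most $4g+2$ by Wiman \cite{Wi}, and an abelian one has order at most $4g+4$ by Maclachlan \cite{Mac}.

The surface $S$ is called {\it pseudo-real} if it has anticonformal automorphisms, but none of order two. Equivalently, the corresponding curve is isomorphic to its complex conjugate but cannot be defined over $\mathbb{R}$.

\s

The first examples are due to Earle \cite{Ea} and Shimura \cite{Sh}, and there are examples in every genus; see Singerman \cite{Si80} and Bujalance, Conder and Costa \cite{BCCo}. It is also proved in \cite{BCCo} that $|\Aut^{\pm}(S)|\leqslant 12(g-1)$ for pseudo-real $S$. The groups which occur up to genus ten are studied in \cite{AQR, BCCo, BC}, and abelian groups containing anticonformal elements are studied in \cite{BCR}.

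\s

Bujalance, Cirre and Conder \cite{BCC} determined, for each $g$, the largest order of a cyclic group and of an abelian group which acts on a pseudo-real surface of genus $g$ and contains anticonformal elements. They also raised the direct analogues of the problems of Wiman and Maclachlan: to find the largest orders
$$\Mcyc(g) \quad\mbox{and}\quad \Mab(g)$$
of a cyclic and of an abelian subgroup of $\Aut(S)$, as $S$ runs over the pseudo-real surfaces of genus $g$. Here they obtained partial results. In particular, they showed that $\Mab(g)\geqslant g$, and that equality holds if $g=p+1>30$, where $p$ is a prime such that all prime factors of $p+2$ are congruent to $3$ modulo $4$ \cite[Theorem 4.8]{BCC}. The existence of infinitely many such primes is a conjecture, for which Jones and Zvonkin \cite{JZ} gave heuristic and numerical evidence. As they point out, without it a better lower bound might hold for all large $g$.

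\s

In this article we determine both functions for every $g$, and we prove unconditionally that no such better bound exists.

\s

We need some notation. Let $v_\ell$ be the valuation at a prime $\ell$, and put
$$w(g)=2^{v_2(g-1)} \ \mbox{ if } v_2(g-1)\leqslant 4, \qquad w(g)=8 \ \mbox{ if } v_2(g-1)\geqslant 5.$$
A pair of positive integers $(n,u)$ will be called {\it admissible} if
\begin{enumerate}
\item[(a)] $u$ divides $n^2$,
\item[(b)] for each prime $\ell\equiv 3 \bmod 4$, either $v_\ell(u)$ is even or $v_\ell(u)\geqslant v_\ell(n)$, and
\item[(c)] $n^2/u$ has a prime factor congruent to $1$ modulo $4$.
\end{enumerate}
Let $u(g)$ be the largest $u$ for which there is an admissible pair $(n,u)$ with $u(n-2)=g-1$. If there is no such pair, put $u(g)=0$.

\begin{theo}\label{tab}
We have $\Mab(46)=54$, and for every other $g\geqslant 2$
$$\Mab(g)=g-1+\max\{w(g),\,2u(g)\}.$$
Moreover, if $S$ is pseudo-real of genus $g$ and $A\leqslant \Aut(S)$ is abelian of order at least $g$, then one of the following holds:
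\begin{enumerate}
\item[(1)] $A=\Aut(S)$, and $\Aut^{\pm}(S)$ acts with signature $(1;-;[2,2,k])$ where $k\geqslant 2$, or $(1;-;[2,3,k])$ where $3\leqslant k\leqslant 5$;
\item[(2)] $A$ is normal in $\Aut^{\pm}(S)$ with cyclic quotient of order four, $\Aut^{\pm}(S)$ acts with signature $(1;-;[n,2])$ where $n$ is the exponent of $A$, and $|A|=nu$ where $(n,u)$ is admissible and $u(n-2)=g-1$.
\end{enumerate}
Every admissible pair occurs in {\rm (2)}.
\end{theo}

\begin{theo}\label{tcyc}
Let $g\geqslant 2$. If $g+1$ has a prime factor congruent to $1$ modulo $4$, then $\Mcyc(g)=g+1$. Otherwise
$$\Mcyc(g)=g \ \mbox{ if $g$ is even}, \qquad \Mcyc(g)=g-1 \ \mbox{ if $g$ is odd}.$$
A pseudo-real surface $S$ of genus $g$ with a conformal automorphism of order $g+1$ satisfies $|\Aut^{\pm}(S)|=4(g+1)$.
\end{theo}

Pseudo-real surfaces are particular cases of curves that cannot be defined over their field of moduli. Criteria for definability are known for hyperelliptic curves \cite{Hu}, for cyclic covers of the line \cite{Kon} and for curves of odd signature \cite{AQ}. The bound $g+1$ turns out to be valid for all fields of moduli.

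\begin{theo}\label{tmod}
A compact Riemann surface of genus $g\geqslant 2$ with a conformal automorphism of order greater than $g+1$ can be defined over its field of moduli.
\end{theo}

By Theorem \ref{tcyc}, this is best possible whenever $g+1$ has a prime factor congruent to $1$ modulo $4$, and hence for a set of genera of density one.

\s

The answer to the sharpness question is a consequence of Theorem \ref{tab}.

\begin{coro}\label{csharp}
The equality $\Mab(g)=g$ holds for infinitely many $g$. More precisely, there is a constant $\kappa>0$ such that
$$\#\{g\leqslant X : \Mab(g)=g\}\sim \kappa\,\frac{X}{\sqrt{\log X}} \quad\mbox{as } X\to\infty.$$
In the opposite direction,
$$\limsup_{g\to\infty}\frac{\Mab(g)-g}{g^{2/3}}=\frac{2}{\sqrt[3]{5}}.$$
\end{coro}

\begin{rema}\mbox{}
\begin{enumerate}
\item As in \cite{BCC}, we proceed by listing the signatures of small area and discarding the actions that extend. The use of the signature $(1;-;[2,2,k])$ for lower bounds comes from \cite{BCC}, as do the bounds $\Mcyc(g)\geqslant g$ for even $g$ and $\Mcyc(g)\geqslant g-1$ for odd $g$. The relevance of the prime factors of $g+1$ is already visible in the proof of \cite[Theorem 4.8]{BCC}. What is new here is the classification with no hypothesis on the genus, and the exact values that result from it.

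\item Corollary \ref{csharp} avoids the conjecture studied in \cite{JZ}, because $g-1$ need not be prime; it does not prove that conjecture. Nor do we decide whether the lower bounds of \cite{BCC} for arbitrary groups are attained infinitely often.
\end{enumerate}
\end{rema}

Section \ref{preli} contains the background and the criteria for extending actions. Sections \ref{pab}, \ref{pcyc} and \ref{pmod} contain the proofs of the three theorems, and Section \ref{psharp} that of the corollary.

\section{Preliminaries}\label{preli}

\subsection{NEC groups and group actions}\label{nec}
We refer to \cite{BEGG} for this subsection. An {\it NEC group} is a discrete cocompact group of isometries of the hyperbolic plane $\mathbb{H}$. If such a group $\Gamma$ contains orientation-reversing elements but no reflections, then it has a signature $(\gamma;-;[m_1,\ldots,m_r])$ with $\gamma\geqslant 1$, in which the {\it periods} $m_i\geqslant 2$ may be listed in any order. It is generated by rotations $x_1,\ldots,x_r$ and glide reflections $d_1,\ldots,d_\gamma$, with defining relations
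$$x_1^{m_1}=\cdots=x_r^{m_r}=x_1\cdots x_r\,d_1^2\cdots d_\gamma^2=1.$$
Its orientation-preserving subgroup $\Gamma^+$ is Fuchsian of signature $(\gamma-1;m_1,m_1,\ldots,m_r,m_r)$.

A {\it surface epimorphism} is an epimorphism $\theta:\Gamma\to G$ onto a finite group whose kernel $K$ is torsion-free and contained in $\Gamma^+$. Then $G$ acts on $S=\mathbb{H}/K$, its conformal elements form the subgroup $G^+=\theta(\Gamma^+)$, and
\begin{equation}\label{rh}
g-1=|G^+|\,\mu, \quad\mbox{where}\quad \mu=\gamma-2+\sum_{i=1}^r\left(1-\tfrac{1}{m_i}\right).
\end{equation}
We call $\theta$ {\it essential} if $G\setminus G^+$ contains no involution. If $S$ is pseudo-real, then the action of $\Aut^{\pm}(S)$ is given by an essential surface epimorphism.

A direct inspection shows that $0<\mu<1$ only for signatures of the forms
\begin{equation}\label{list1}
(2;-;[k]),\quad (1;-;[j,k]),\quad (1;-;[2,2,k]),\quad (1;-;[2,3,k]) \mbox{ with } 3\leqslant k\leqslant 5,
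\end{equation}
and that $0<\mu<\frac12$ only for
\begin{equation}\label{list2}
(1;-;[2,k]) \mbox{ with } k\geqslant 3,\qquad (1;-;[3,k]) \mbox{ with } 3\leqslant k\leqslant 5.
\end{equation}
For the last three signatures we have $\mu\geqslant\frac13$.

\subsection{Extension of actions}
Singerman \cite{Si72} listed the inclusions between Fuchsian groups whose Teichm\"uller spaces have the same dimension. The next three lemmas are forms of known criteria based on his work; compare \cite{BCC03, BCC, BCCo}. We prove them in the form that we need.

\begin{lemm}\label{lmax}
Let $\theta:\Gamma\to G$ be an essential surface epimorphism, where $\Gamma$ has signature $(1;-;[m_1,m_2,m_3])$ or $(2;-;[2,2])$. Then there is a pseudo-real surface $S$, of genus given by \eqref{rh}, with $\Aut^{\pm}(S)\cong G$ and $\Aut(S)\cong G^+$.
\end{lemm}

\begin{proof}
The signature of $\Gamma^+$ is not one of the non-maximal signatures of \cite{Si72}. Hence some NEC group with the signature of $\Gamma$ is contained in no larger NEC group \cite[Section 5.1]{BEGG}. If we define $\theta$ on this group, then the normaliser of the kernel is the group itself.
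\end{proof}

Now let $\Gamma$ have signature $(1;-;[j,k])$, and write
\begin{equation}\label{pres}
\Gamma=\langle x,y,d : x^j=y^k=xyd^2=1\rangle=\langle x,d : x^j=(d^2x)^k=1\rangle.
\end{equation}
Let $c$ be the reflection in the geodesic that passes through the centre of $x$ and is perpendicular to the axis of $d$. Conjugation by $c$ induces the automorphism
$$\iota:\Gamma\to\Gamma,\qquad x\mapsto x^{-1},\quad d\mapsto d^{-1}.$$

\begin{lemm}\label{liota}
Let $\theta:\Gamma\to G$ be a surface epimorphism with kernel $K$, where $\Gamma$ is as in \eqref{pres}.
\begin{enumerate}
\item[(1)] If $\iota(K)=K$, then $\mathbb{H}/K$ is not pseudo-real.
\item[(2)] If $\iota(K)\neq K$, $j\neq k$ and $\theta$ is essential, then there is a pseudo-real surface $S$ on which the action of $\Aut^{\pm}(S)$ is given by $\theta$.
\end{enumerate}
\end{lemm}

\begin{proof}
In the first case $c$ induces an anticonformal involution of $\mathbb{H}/K$.

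For the second, take points $p,q$ of the unit sphere at an angle $\phi\in(0,\pi/2)$. Make $\pm p$ cone points of order $j$ and $\pm q$ cone points of order $k$. The quotient by the antipodal map is uniformised by a group of signature $(1;-;[j,k])$, which we take as $\Gamma$. There are only countably many conjugacy classes of subgroups of finite index in triangle groups, and the cross-ratio of the four points determines $\phi$. So we may choose $\phi$ in such a way that $\Gamma^+$ lies in no triangle group.

Suppose that the normaliser $N$ of $K$ in the isometry group of $\mathbb{H}$ is larger than $\Gamma$. As $N^+$ is not a triangle group, its Teichm\"uller space has complex dimension one, like that of $\Gamma^+$. Since $j\neq k$, it follows from \cite{Si72} that $[N^+:\Gamma^+]=2$. Thus $[N:\Gamma]=2$, and $N$ normalises $\Gamma$.

The conformal maps of the sphere that commute with the antipodal map are the rotations. Since $\phi\neq\pi/2$, just one non-trivial rotation preserves both $\{\pm p\}$ and $\{\pm q\}$. Hence $\Gamma$ has index two in its normaliser, which is therefore $\langle\Gamma,c\rangle$. We obtain $c\in N$, contrary to $\iota(K)\neq K$. So $N=\Gamma$, and $\mathbb{H}/K$ is pseudo-real because $\theta$ is essential.
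\end{proof}

\begin{lemm}\label{ltorus}
Let $A\leqslant\Aut(S)$ be abelian. Assume that $S/A$ has genus one and that $S\to S/A$ has exactly two branch values $p$ and $q$. Then the involution $z\mapsto p+q-z$ of $S/A$ lifts to an element of $\Aut(S)$.
\end{lemm}

\begin{proof}
Let $Y$ be the complement of $\{p,q\}$ in $S/A$. The quotient of $Y$ by the involution is a plane, so the involution fixes no non-zero vector of $H_1(Y,\mathbb{Q})$. It therefore acts as $-1$ on the free abelian group $H_1(Y,\Z)$, and preserves the kernel of the monodromy $H_1(Y,\Z)\to A$.
\end{proof}

\subsection{Balanced actions}
Assume that $H=\Aut(S)$ acts with signature $(0;j,j,k,k)$, where $j\neq k$. For a branch value $p\in S/H$, let $p'$ be the other branch value with the same period. We say that $H$ is {\it balanced} if it has an automorphism $\alpha$ which, for all four $p$, carries the stabilisers of the points over $p$ to the stabilisers of the points over $p'$.

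If $S$ is pseudo-real, then $H$ is balanced: take for $\alpha$ the conjugation by an anticonformal automorphism.

\begin{prop}\label{pindex}
Assume that $H=\Aut(S)$ acts with signature $(0;2,2,k,k)$, where $k\geqslant3$, and is balanced. Let $A$ be a proper abelian subgroup of $H$ with $|A|\geqslant g$. Then $[H:A]=2$, and the covering $S/A\to S/H$ is branched either exactly over the two values of period $2$ or exactly over the two values of period $k$.
\end{prop}

\begin{proof}
Write $S=\mathbb{H}/K$ and $H=\Delta/K$. There is a M\"obius involution of $S/H$ that sends each branch value $p$ to $p'$. Hence $\Delta$ has index two in a Fuchsian group
$$\langle x,y,s_1,s_2 : x^2=y^k=s_1^2=s_2^2=xys_1s_2=1\rangle,$$
where $x,y\in\Delta$ and $s_1,s_2\notin\Delta$. Let $\tau$ be the conjugation by $s_1$, and put $x'=\tau(x)$, $y'=\tau(y)$. Then $x,y,x',y'$ are canonical generators of $\Delta$, with $xyx'y'=1$. Putting $z=xy$, we have
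\begin{equation}\label{yz}
y=xz,\qquad y'=x'z^{-1}.
\end{equation}
We keep the same letters for the images of these elements in quotients of $\Delta$. Since $H$ is the whole group $\Aut(S)$,
\begin{equation}\label{full}
\tau(K)\neq K.
\end{equation}
Note that a normal subgroup $K_0$ of $\Delta$ is $\tau$-invariant if $\Delta/K_0$ has an automorphism that interchanges $x$ with $x'$ and inverts $z$; this follows from \eqref{yz}.

\s

{\bf Claim 1.} An abelian subgroup $B$ of index two in $H$ contains either $x,x'$ and neither of $y,y'$, or $y,y'$ and neither of $x,x'$.

\s

Let $\epsilon:H\to\{\pm1\}$ have kernel $B$. Suppose first that $\epsilon$ takes the value $-1$ on all four generators. Then $k$ is even and $B$ acts with signature $(1;k/2,k/2)$. The group $H/B$ fixes both branch values in $S/B$, whereas by Lemma \ref{ltorus} some element of $\Aut(S)$ interchanges them. This is a contradiction.

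Suppose next that $\epsilon(x)\neq\epsilon(x')$, or equivalently that $\epsilon(y)\neq\epsilon(y')$. Then the character $\epsilon\cdot(\epsilon\circ\alpha)$ takes the value $-1$ on all four generators. The abelian groups $B$ and $\alpha^{-1}(B)$ generate $H$, so their intersection is central. This intersection has index two in the kernel of $\epsilon\cdot(\epsilon\circ\alpha)$, which is thus abelian. We are back in the previous situation, and Claim 1 follows.

\s

It remains to show that $t=[H:A]$ equals $2$. Assume that $t\geqslant 3$. As $g-1=t|A|(\frac12-\frac1k)$ and $|A|\geqslant g$, either $t=3$ and $k\leqslant5$, or $t\in\{4,5\}$ and $k=3$. We shall use that the abelianisation of $\Delta$ is cyclic of order six when $k=3$.

\s

{\bf Case 1: $t=5$.} The permutation group induced on the cosets of $A$ has abelian point stabilisers, so it is neither the alternating nor the symmetric group. All other transitive groups of degree five have order prime to $3$. Thus $y$ and $y'$ act trivially, and the group is generated by the involution $x$. This contradicts transitivity.

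\s

{\bf Case 2: $t=3$ and $A$ is normal.} Then $k=3$, and $A$ acts with signature $(0;2,2,2,2,2,2)$. So $A$ is an elementary abelian $2$-group, generated by the conjugates of $x$ and $x'$, and $z$ generates $H/A$. We have $A=Z\times W$, where $Z$ is the centraliser of $z$ in $A$ and $W=[A,z]=[H,H]$. The subgroup $Z$ is characteristic in $H$, and
$$H/Z\cong W\rtimes\langle z\rangle.$$
Here $z$ has order three, and makes $W$ a vector space over $\mathbb{F}_4$ spanned by the images $\xi,\xi'$ of $x,x'$. Since $H$ is balanced, $\xi=0$ if and only if $\xi'=0$.

Let $\lambda\mapsto\bar\lambda$ be the non-trivial automorphism of $\mathbb{F}_4$. There is a conjugate-linear bijection of $W$ interchanging $\xi$ and $\xi'$. This is clear if they are independent or both zero. If $\xi'=\lambda\xi\neq 0$, then $a\xi\mapsto\bar a\xi'$ is such a map, because $\lambda\bar\lambda=1$. Together with $z\mapsto z^{-1}$, the bijection defines an automorphism of $H/Z$. Hence the preimage of $Z$ in $\Delta$ is $\tau$-invariant.

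The preimage of $W$ is also $\tau$-invariant, since it contains $[\Delta,\Delta]$ and $\Delta/[\Delta,\Delta]$ is cyclic. The two preimages intersect in $K$, contrary to \eqref{full}.

\s

{\bf Case 3: $t=3$ and $A$ is not normal, or $t=4$.} If $t=4$, then $H$ has at most one subgroup of index two. Such a subgroup is generated by conjugates of $y$ and $y'$, so it has no subgroup of index two. Thus for both values of $t$ the subgroup $A$ is maximal and not normal.

Let $Z$ be the kernel of the action on the cosets of $A$. It is central, because the conjugates of $A$ generate $H$. The group $Q=H/Z$ is primitive with non-trivial abelian point stabilisers. So $Q$ is the symmetric group $\mathfrak{S}_3$ or the alternating group $\mathfrak{A}_4$, and $Z$ is the centre of $H$. None of $x,y,x',y'$ is trivial in $Q$. Indeed, as $H$ is balanced its partner would be trivial too, and $Q$ would be cyclic. Let $K_0$ be the preimage of $Z$ in $\Delta$.

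\s

{\bf Claim 2.} We have $k=3$ and $\tau(K_0)=K_0$.

\s

If $Q=\mathfrak{A}_4$, then $k=3$ and $Q=\mathbb{F}_4\rtimes\langle z\rangle$, and the automorphism constructed in Case 2 gives the result.

If $Q=\mathfrak{S}_3$, then the preimage in $H$ of its subgroup of order three is abelian. By Claim 1, the elements $x,x'$ are transpositions and $y,y'$ have order three in $Q$. Hence $k=3$, and $z$ is a transposition different from $x$ and $x'$. Either the identity or the conjugation by $z$ interchanges $x$ with $x'$ and inverts $z$. Claim 2 follows.

\s

{\bf Claim 3.} The group $C=K_0/[K_0,\Delta]$ is cyclic.

\s

Consider the exact sequence
$$H_2(Q,\Z)\to C\to\Delta/[\Delta,\Delta]\to Q/[Q,Q]\to 0.$$
The Schur multipliers of $\mathfrak{S}_3$ and $\mathfrak{A}_4$ have orders $1$ and $2$. So $|C|\leqslant 3$, unless $Q=\mathfrak{A}_4$ and $|C|=4$.

In the latter case put $E=\Delta/[K_0,\Delta]$ and $D=[E,E]$. Then $C$ is central in $E$, $|C\cap D|=2$, $|D|=8$ and $E=CD\langle y\rangle$. If $D$ were abelian, then $D=[D,y]$. This is impossible, because $y$ has order prime to $|D|$ and centralises $C\cap D$. So $D$ is a non-abelian group of order eight with an automorphism of order three, that is, the quaternion group. Now $x=ab$ with $a\in C$ and $b\in D\setminus C$. As $b$ has order four and $x^2=1$, the element $a$ has order four. Claim 3 follows.

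\s

Finally, $[K_0,\Delta]\leqslant K\leqslant K_0$ because $Z$ is central. Subgroups of a cyclic group are characteristic, so $\tau(K)=K$. This contradicts \eqref{full}.
\end{proof}

\subsection{Fields of moduli}
The {\it field of moduli} $F$ of $S$ is the fixed field of the group of those $\sigma\in\Aut(\mathbb{C})$ with $S^\sigma\cong S$. The curve $S$ has a model over the algebraic closure $\bar F$, and this model is isomorphic to each of its conjugates under $\mathrm{Gal}(\bar F/F)$; see \cite{HH, Ko}. Composing $\sigma:S\to S^\sigma$ with an isomorphism $S^\sigma\to S$, we obtain a bijection $f_\sigma$ of $S(\bar F)$ that normalises $H=\Aut(S)$.

D\`ebes and Emsalem \cite{DE} constructed a model $B$ of $S/H$ over $F$ on which $f_\sigma$ induces the natural action of $\sigma$. They proved that $S$ can be defined over $F$ if $B$ has an $F$-rational point that is not a branch value \cite[Corollary 4.3(c)]{DE}.

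For a branch value $p$ of period $m$, let $h_p\in H$ be the element that fixes a chosen point over $p$ and acts on its tangent line by $\exp(2\pi i/m)$. The first assertion of the next lemma is due to Artebani and Quispe \cite{AQ}, and the second is the usual branch cycle argument.

\begin{lemm}\label{lgal}
Assume that $S$ cannot be defined over $F$ and that $S/H$ has genus zero. Then every period occurs an even number of times in the signature of $H$. If the signature is $(0;j,j,k,k)$ with $j\neq k$, then there are an automorphism $\alpha$ of $H$ and an integer $e$ prime to $|H|$ such that $\alpha(h_p)$ is conjugate to $h_{p'}^{e}$ for every branch value $p$. In particular, $H$ is balanced.
\end{lemm}

\begin{proof}
The branch values of a given period form a divisor on $B$ defined over $F$. If $B$ had such a divisor of odd degree, or any rational point, then it would be isomorphic to $\mathbb{P}^1_F$, and $S$ could be defined over $F$. This proves the first assertion.

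For the second, the Galois group acts non-trivially on each of the two pairs $\{p,p'\}$. A group is not the union of two proper subgroups, so some $\sigma$ acts non-trivially on both. Let $\alpha$ be the conjugation by $f_\sigma$, and let $\sigma$ act on the $|H|$-th roots of unity by $\zeta\mapsto\zeta^e$. If $h$ fixes a point $P$ with multiplier $\zeta$, then $\alpha(h)$ fixes $f_\sigma(P)$ with multiplier $\zeta^e$. The result follows.
\end{proof}

{\bf Notation.} From now on $C_n$ stands for a cyclic group of order $n$, and $\Z_\ell$ for the ring of $\ell$-adic integers.

\section{Proof of Theorem \ref{tab}}\label{pab}

Let $S=\mathbb{H}/K$ be pseudo-real, and let the action of $G=\Aut^{\pm}(S)$ be given by $\theta:\Gamma\to G$. Let $A$ be an abelian subgroup of $H=\Aut(S)$ of index $t$, with $|A|\geqslant g$. By \eqref{rh} we have $\mu<1/t$. We treat $t=1$ and $t\geqslant2$ in turn, and in each case we also decide which orders occur.

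\s

\noindent{\bf Case A: $t=1$.} The signature of $\Gamma$ appears in \eqref{list1}.

It is not $(2;-;[k])$, since Lemma \ref{ltorus} would then give a conformal automorphism outside $H$. It is not $(1;-;[j,k])$ either. Indeed, conjugation by $\theta(d)$ has order at most two on the abelian group $H$, so there is an automorphism of $G$ that inverts $\theta(d)$ and every element of $H$. Hence $\iota(K)=K$, and Lemma \ref{liota} applies.

Thus the signature is $(1;-;[m_1,m_2,m_3])$, as in part (1) of the theorem. Write $A$ additively, put $a_i=\theta(x_i)$ and $b=a_1+a_2+a_3$, and let $\rho$ be the automorphism of $A$ induced by $\delta=\theta(d_1)$. Then $\delta^2=-b$, and the square of $a\delta$ is $a+\rho a-b$ for $a\in A$. Therefore:
\begin{enumerate}
\item[(i)] $a_i$ has order $m_i$, and $A$ is generated by the elements $a_i$ and $\rho a_i$;
\item[(ii)] $\rho^2=1$ and $\rho b=b$;
\item[(iii)] $b\notin(1+\rho)A$.
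\end{enumerate}
Conversely, let $(A,\rho,a_1,a_2,a_3)$ satisfy these conditions. By (ii) there is an extension $G=\langle A,\delta\rangle$ of degree two in which $\delta$ induces $\rho$ and $\delta^2=-b$. By (i) and (iii), the assignment $x_i\mapsto a_i$, $d_1\mapsto\delta$ is an essential surface epimorphism. So $A$ is the conformal automorphism group of a pseudo-real surface, by Lemma \ref{lmax}.

\s

{\bf Signature $(1;-;[2,2,k])$.} By (ii),
\begin{equation}\label{rho3}
\rho a_3-a_3=a_1+a_2+\rho a_1+\rho a_2.
\end{equation}
So $A/\langle a_3\rangle$ is generated by four elements of order at most two. Hence $|A|=kw$ with $w$ dividing $16$, and \eqref{rh} becomes
\begin{equation}\label{gw}
g-1=w(k-1),\qquad |A|=g-1+w.
\end{equation}

Assume that $k$ is odd. Then both sides of \eqref{rho3} vanish, so $w\in\{2,4,8\}$. If $w=2$, then $a_1=a_2$ and $b=a_3\in(1+\rho)A$, contrary to (iii). The value $w=8$ is realised by
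$$A=\langle a_3\rangle\times\langle a_1,a_2,a_0\rangle\cong C_k\times C_2^3,$$
where $\rho$ fixes $a_0$ and $a_3$ and sends $a_i$ to $a_i+a_0$ for $i=1,2$. The quotient by $\langle a_0\rangle$ realises $w=4$.

Assume that $k$ is even. Take
$$A=\langle a_3\rangle\times\langle a_1,a_2,a_1',a_2'\rangle\cong C_k\times C_2^4,$$
let $\rho$ interchange $a_i$ and $a_i'$ for $i=1,2$, and define $\rho a_3$ by \eqref{rho3}. Now impose successively the relations
$$a_1=a_1',\qquad a_2=a_2',\qquad a_1=a_2,\qquad a_1=\tfrac k2a_3.$$
We obtain five groups satisfying (i) and (ii), with $w=16,8,4,2,1$. The last one is $C_k$, with $\rho=1$ and $b=a_3$. It satisfies (iii), and hence so do the other four.

In summary, the possible $w$ in \eqref{gw} are the divisors of $16$ for which $(g-1)/w$ is an odd integer, and the numbers $4$ and $8$ for which it is an even integer. The largest of them is $w(g)$. So the largest order obtained from these signatures in genus $g$ is $g-1+w(g)$.

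\s

{\bf Signatures $(1;-;[2,3,k])$.} If a prime $\ell$ divides just one period, then by (i) and (ii) the $\ell$-part of $A$ has order $\ell$. For $k=3$, the $3$-part is generated by $a_2,a_3,\rho a_2$. For $k=4$, the $2$-part is generated by $a_3,a_1,\rho a_1$. Using \eqref{rh}, we find that $(g,|A|)$ is one of
\begin{equation}\label{spor}
(6,6),\ (16,18),\ (46,54);\qquad (12,12),\ (23,24),\ (45,48);\qquad (30,30),
\end{equation}
for $k=3$, $4$ and $5$ respectively.

The pair $(46,54)$ does occur. Take $A=\langle a_1\rangle\times V\cong C_2\times C_3^3$, where $V$ is the vector space over $\mathbb{F}_3$ spanned by $a_2,a_3,a_2',a_3'$ subject to $a_2+a_3=a_2'+a_3'$. Let $\rho$ fix $a_1$ and interchange $a_i$ with $a_i'$. Then (i) and (ii) are clear, and (iii) holds because $(1+\rho)A\leqslant V$.

\s

\noindent{\bf Case B: $t\geqslant2$.} The signature of $\Gamma$ appears in \eqref{list2}.

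If it is $(1;-;[3,k])$, then $t=2$. As $H$ is generated by elements of orders $3$ and $k$, we get $k=4$, and $S/A\to S/H$ is branched exactly over the two values of period $4$. If it is $(1;-;[2,k])$, then Proposition \ref{pindex} applies.

So $t=2$ in all cases, and we may order the periods in \eqref{pres} in such a way that $S/A\to S/H$ is branched exactly over the two values of period $k$. With this convention $k$ is even, and
$$j\in\{2,3\} \quad\mbox{or}\quad k=2.$$

Let $\Lambda$ be the kernel of the homomorphism
\begin{equation}\label{toc4}
\Gamma\to\Z/4\Z,\qquad x\mapsto0,\quad y\mapsto 2,\quad d\mapsto1.
\end{equation}
Both $\Lambda$ and $\theta^{-1}(A)$ have index two in $\Gamma^+$, and they define double coverings of the sphere with the same branch values. Hence they are equal. In particular, $A$ is normal in $G$ and $G/A\cong C_4$.

For $i\in\Z/4\Z$, let $e_i$ be the class of $d^ixd^{-i}$ in $\Lambda/[\Lambda,\Lambda]$, and let $e$ be the class of $d^4$. By the Reidemeister--Schreier method, this abelian group has generators $e_0,e_1,e_2,e_3,e$ and defining relations
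\begin{equation}\label{rs}
je_i=0,\qquad \tfrac k2\,(e+e_i+e_{i+2})=0 \qquad (i\in\Z/4\Z).
\end{equation}
Conjugation by $d$ induces the map $T$ given by $e_i\mapsto e_{i+1}$, $e\mapsto e$. The automorphism $\iota$ preserves $\Lambda$ and induces $v\mapsto-\bar v$, where the bar denotes the map $e_i\mapsto e_{-i}$, $e\mapsto e$. Since $A$ is abelian, $K$ corresponds to a $T$-invariant subgroup $L$ of $\Lambda/[\Lambda,\Lambda]$. By Lemma \ref{liota}, $\bar L\neq L$.

\s

{\bf Claim 4.} $j\notin\{2,3\}$.

\s

Suppose otherwise. Let $v=\sum c_ie_i+me\in L$, and put $p=c_0-c_2$ and $q=c_1-c_3$. Then
$$v-\bar v=q(e_1-e_3) \quad\mbox{and}\quad T(p-qT)(1-T^2)v=(p^2+q^2)(e_1-e_3).$$
If $j$ divides $q$, then $\bar v=v$. If $j$ does not divide $p^2+q^2$, then $e_1-e_3\in L$. The only other possibility is that $j=2$ and that $p,q$ are odd. Then $v=e_i+e_{i+1}+me$ for some $i$, so $(1-T)v=e_i-e_{i+2}$, and again $e_1-e_3\in L$. In every case $\bar v\in L$. Hence $\bar L=L$, a contradiction which proves Claim 4.

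\s

Thus $k=2$, and we write $n=j$. By \eqref{rs}, sending $e_i$ to $T^i$ identifies $\Lambda/[\Lambda,\Lambda]$ with $R/nR$, where
$$R=\Z[T]/\big((T-1)(T^2+1)\big).$$
The bar becomes the ring automorphism $T\mapsto T^{-1}$. So $A\cong R/I$, where $I$ is an ideal such that
\begin{equation}\label{ideal}
I\cap\Z=n\Z \quad\mbox{and}\quad \bar I\neq I;
\end{equation}
the first condition says that $\theta(x)$ has order $n$. In particular, $A$ has exponent $n$. Writing $|A|=nu$, we get from \eqref{rh}
\begin{equation}\label{gu}
g-1=u(n-2),\qquad |A|=g-1+2u.
\end{equation}

Conversely, let $n\geqslant3$ and let $I$ satisfy \eqref{ideal}. Take $\Gamma$ of signature $(1;-;[n,2])$, and let $K$ be the preimage of $I/nR$ in $\Lambda$. Then $K$ is normal in $\Gamma$ and $\iota(K)\neq K$. It is torsion-free, since every torsion element of $\Lambda$ is conjugate in $\Gamma$ to a power of $x$. The epimorphism $\Gamma\to\Gamma/K$ is essential, because \eqref{toc4} sends every orientation-reversing element to an element of order four. By Lemma \ref{liota}, the group $R/I$ acts conformally on a pseudo-real surface of genus given by \eqref{gu}.

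\s

{\bf Claim 5.} There is an ideal of index $nu$ in $R$ satisfying \eqref{ideal} if and only if $(n,u)$ is admissible.

\s

Since $|R/nR|=n^3$, condition (a) is necessary, and we assume it. To give an ideal $I$ of index $nu$ with $I\cap\Z=n\Z$ is to give, for each prime $\ell$ dividing $n$, an ideal $I_\ell$ of $R_\ell=R\otimes\Z_\ell$ such that
$$I_\ell\cap\Z_\ell=\ell^m\Z_\ell \quad\mbox{and}\quad [R_\ell:I_\ell]=\ell^{m+f},$$
where $m=v_\ell(n)\geqslant 1$ and $f=v_\ell(u)\leqslant 2m$. Moreover, $\bar I\neq I$ if and only if $\bar I_\ell\neq I_\ell$ for some $\ell$.

\begin{enumerate}
\item Let $\ell\equiv1\bmod4$. Then $R_\ell\cong\Z_\ell^3$, and the bar interchanges the last two factors. The ideals in question are generated by the triples $(\ell^a,\ell^b,\ell^c)$ with $\max\{a,b,c\}=m$ and $a+b+c=m+f$. If $f=2m$, there is exactly one, and it is invariant. If $f<2m$, then
$$b=m,\qquad c=\min\{f,m-1\},\qquad a=f-c$$
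gives one that is not invariant.

\item Let $\ell\equiv3\bmod4$. Then $R_\ell\cong\Z_\ell\times\Z_\ell[i]$, where the second factor is an unramified quadratic extension. The ideals in question are generated by the pairs $(\ell^a,\ell^b)$ with $\max\{a,b\}=m$ and $a+2b=m+f$, and all of them are invariant. Here $f=2b$ if $a=m$, and $f=m+a$ if $b=m$. So such an ideal exists if and only if $f$ is even or $f\geqslant m$.

\item Let $\ell=2$. Then $R_2$ is the subring of index two in $\Z_2\times\Z_2[i]$ formed by the pairs $(a,z)$ with $a\equiv z\bmod(1+i)$, and the bar conjugates $z$. For $z\neq0$ the quotient $\bar z/z$ is a unit, so $(1,\bar z/z)\in R_2$. Since $(a,\bar z)=(a,z)(1,\bar z/z)$, every ideal is invariant. Every $f$ occurs: take $2^m\Z_2\times(1+i)^{f+1}\Z_2[i]$ if $f<2m$, and $2^mR_2$ if $f=2m$.
\end{enumerate}
Thus the second item gives condition (b), and the first gives condition (c). Claim 5 follows. Note that $n\geqslant 5$ for an admissible pair.

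\s

We have proved the assertions (1) and (2), and that every admissible pair occurs. By \eqref{gw} and \eqref{gu},
$$\Mab(g)\geqslant g-1+\max\{w(g),2u(g)\}\geqslant g,$$
and the first inequality can be strict only because of a pair in \eqref{spor}. Five of these pairs satisfy $|A|=g-1+w(g)$. The other two are $(16,18)$ and $(46,54)$.

For $g=16$, the admissible pair $(n,u)=(5,5)$ gives a group of order $25>18$. For $g=46$, the only solution of $u(n-2)=45$ with $u$ dividing $n^2$ is $(n,u)=(47,1)$, which is not admissible. As $w(46)=1$, we conclude that $\Mab(46)=54$.

Theorem \ref{tab} is proved.

\section{Proof of Theorem \ref{tcyc}}\label{pcyc}

We keep the notation of Section \ref{pab}, and assume that $A$ is cyclic of order at least $g$.

In Case A, the order of $A$ is the least common multiple of the periods. For the signature $(1;-;[2,2,k])$ with $k$ odd this would give $w=2$, which was excluded. With $k$ even it gives $|A|=k=g$. For the signatures $(1;-;[2,3,k])$ it gives $|A|=g\in\{6,12,30\}$. So in Case A the genus is even and $|A|=g$. The example with $w=1$ shows that this happens for every even $g$.

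In Case B, the group $A$ has exponent $n$ and order $nu$, so it is cyclic exactly when $u=1$. Then $|A|=n=g+1$ and $|G|=4(g+1)$. The pair $(g+1,1)$ is admissible if and only if $g+1$ has a prime factor congruent to $1$ modulo $4$.

It remains to recall why $\Mcyc(g)\geqslant g-1$ for odd $g$. Let $\Gamma$ have signature $(2;-;[2,2])$, let $G=\langle\delta\rangle\cong C_{2g-2}$, and put
$$\theta(x_1)=\theta(x_2)=\delta^{g-1},\qquad \theta(d_1)=\delta,\qquad \theta(d_2)=\delta^{-1}.$$
As $g-1$ is even, this is an essential surface epimorphism with $G^+\cong C_{g-1}$. Since $\mu=1$, Lemma \ref{lmax} gives a pseudo-real surface of genus $g$.

Theorem \ref{tcyc} is proved.

\section{Proof of Theorem \ref{tmod}}\label{pmod}

Assume that $S$ cannot be defined over its field of moduli. Let $A$ be a cyclic subgroup of $H=\Aut(S)$, of order $N\geqslant g$ and index $t$. We must prove that $N\leqslant g+1$. If $H$ acts with signature $(h;m_1,\ldots,m_r)$, then
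\begin{equation}\label{area}
0<2h-2+\sum_{i=1}^r\left(1-\tfrac1{m_i}\right)=\frac{2g-2}{tN}<\frac2t.
\end{equation}
In particular, $h\leqslant1$.

\s

{\bf Claim 6.} $h=0$.

\s

Suppose that $h=1$ and $t=1$. Then $1\leqslant r\leqslant 3$, and the product of the elements $h_p$ is trivial since $H$ is abelian. So $r\neq1$. By Lemma \ref{ltorus}, $r\neq2$. If $r=3$, the periods are $2,2,k$ or $2,3,k$ with $3\leqslant k\leqslant5$. Both are impossible: in a cyclic group the product of two involutions is trivial, and the product of elements of orders $2$ and $3$ has order $6$.

Suppose that $h=1$ and $t\geqslant2$. Then $r=1$, and either $t=2$, or $t=3$ and $m_1=2$. The element $h_p$ is a commutator, so it induces an even permutation of the cosets of $A$, of order dividing $m_1$. In both cases this permutation is trivial, and $S/A\to S/H$ is unbranched.

If $t=3$, then $A$ acts with signature $(1;2,2,2)$, which is impossible for a cyclic group. If $t=2$, then $A$ acts with signature $(1;m_1,m_1)$, and $H/A$ acts on $S/A$ by a translation. The lift given by Lemma \ref{ltorus} then lies outside $H$, a contradiction. Claim 6 follows.

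\s

By Lemma \ref{lgal}, the signature of $H$ has the form $(0;n_1,n_1,\ldots,n_s,n_s)$. Let $\mu$ be the number attached in \eqref{rh} to $(1;-;[n_1,\ldots,n_s])$. Then \eqref{area} says that $g-1=tN\mu$ and $\mu<1/t$, so the periods $n_i$ are restricted by \eqref{list1} and \eqref{list2}. We shall use that a cyclic group whose quotient has genus zero has order equal to the least common multiple of its periods.

\s

{\bf Case 1: $t=1$ and $s=3$.} If the $n_i$ are $2,2,k$, then $N\leqslant2k$, and $N=g-1+N/k\leqslant g+1$. If they are $2,3,k$ with $3\leqslant k\leqslant 5$, then $N=g\in\{6,12,30\}$.

\s

{\bf Case 2: $t=1$ and $s=2$.} If $n_1=n_2$, then $N=n_1=g+1$.

Suppose that $n_1\neq n_2$. As $H$ is abelian, $a\mapsto a^e$ is an automorphism of $H$ for each $e$ prime to $N$. So Lemma \ref{lgal} provides an automorphism of $H$ that sends $h_p$ to $h_{p'}$ for every branch value $p$. Let $Y$ be the complement of the branch values in $S/H$. The M\"obius involution $p\mapsto p'$ permutes the standard generators of $H_1(Y,\Z)$ in the same way, and hence preserves the kernel of $H_1(Y,\Z)\to H$. It therefore lifts to an automorphism of $S$ outside $H$, a contradiction.

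\s

{\bf Case 3: $t\geqslant2$.} If the $n_i$ are $3,k$ with $3\leqslant k\leqslant5$, then $t=2$ and $k=4$, as in Case B of Section \ref{pab}. The group $A$ acts with signature $(0;2,2,3,3,3,3)$, so $N=g=6$.

If they are $2,k$, then $H$ is balanced by Lemma \ref{lgal}. By Proposition \ref{pindex}, $t=2$ and $A$ acts with signature $(0;k,k,k,k)$ or $(0;2,2,2,2,k/2,k/2)$. In both cases $N$ divides $k$. Therefore $N=g-1+2N/k\leqslant g+1$.

\s

Theorem \ref{tmod} is proved.

\section{Proof of Corollary \ref{csharp}}\label{psharp}

We begin with the last assertion. Let $(n,u)$ be admissible with $u(n-2)=g-1$. Then $n\geqslant 5$, so $u\leqslant(g-1)/3$. Also $5u\leqslant n^2$, that is,
$$5u^3\leqslant(nu)^2=(g-1+2u)^2.$$
Hence $u=O(g^{2/3})$, and then $u\leqslant(5^{-1/3}+o(1))g^{2/3}$. The pairs $(5m,5m^2)$ are admissible and give equality in the displayed inequality. Theorem \ref{tab} now yields the value of the upper limit.

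\s

Let $\mathcal{N}$ be the set of positive integers all of whose prime factors are congruent to $3$ modulo $4$. For odd $u>1$ put
$$\mathcal{E}_u=\{N\in\mathcal{N} : N=2+u(n-2) \mbox{ for some admissible pair } (n,u)\}.$$
By Theorem \ref{tab}, for $g\neq46$ we have $\Mab(g)=g$ if and only if $g$ is even and $u(g)=0$. This is equivalent to
\begin{equation}\label{crit}
g+1\in\mathcal{N}\setminus\bigcup_u\mathcal{E}_u.
\end{equation}
In what follows, {\it density} means natural density relative to $\mathcal{N}$, and $\varphi$ is Euler's function.

\s

{\bf Claim 7.} The number of elements of $\mathcal{N}$ up to $X$ is asymptotic to $cX/\sqrt{\log X}$ for some $c>0$. For odd $q$, each reduced residue class modulo $q$ has a density, which is at most $1/\varphi(q)$.

\s

The first statement is Landau's theorem (see \cite{JZ}), and the same method gives both. For a character $\chi$ modulo $q$, let
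$$D(s,\chi)=\sum_{N\in\mathcal{N}}\chi(N)N^{-s},$$
and let $\chi_4$ be the non-principal character modulo $4$. Then $D(s,\chi)^2$ is the product of $L(s,\chi)/L(s,\chi\chi_4)$ and an Euler product that converges absolutely, without zeros, for $\mathrm{Re}\,s>\frac12$. As $q$ is odd, $\chi\chi_4$ is not principal. So $D(s,\chi)$ is holomorphic on $\mathrm{Re}\,s\geqslant1$ if $\chi$ is not principal. If $\chi$ is principal, then $(s-1)^{1/2}D(s,\chi)$ is holomorphic and non-zero there.

By orthogonality, the Dirichlet series of the elements of $\mathcal{N}$ in a reduced class has the form $(s-1)^{-1/2}F_1(s)+F_2(s)$, with $F_1,F_2$ holomorphic on $\mathrm{Re}\,s\geqslant1$ and $F_1(1)\neq0$. For such a series with non-negative coefficients, Delange's Tauberian theorem \cite{De} states that the sum of the coefficients up to $X$ is asymptotic to $F_1(1)X/\sqrt{\pi\log X}$. Comparing with $q=1$, we find that the class has density
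$$\frac1{\varphi(q)}\prod_{\ell\mid q,\ \ell\equiv3\bmod4}\left(1-\frac1\ell\right).$$
Claim 7 follows.

\s

Let $u^*=\prod_\ell\ell^{\lceil v_\ell(u)/2\rceil}$, so that $u$ divides $n^2$ if and only if $u^*$ divides $n$. Then $\mathcal{E}_u$ lies in the reduced class $2-2u$ modulo $uu^*$. The exponents $f+\lceil f/2\rceil$, for $f\geqslant 1$, are distinct and at least two. Therefore
\begin{equation}\label{sum}
\sum_{u>1,\ u\ \mathrm{odd}}\frac1{\varphi(uu^*)}\leqslant\prod_{\ell>2}\left(1+\frac1{(\ell-1)^2}\right)-1\leqslant\exp\left(\frac{\pi^2}{24}\right)-1<1.
\end{equation}

\s

{\bf Claim 8.} Every finite union of sets $\mathcal{E}_u$ has a density.

\s

Define $\mathcal{E}_u'\supseteq\mathcal{E}_u$ by requiring only conditions (a) and (b) of admissibility. These depend only on $n$ modulo $u^2$. So $\mathcal{E}'_u$ is the intersection of $\mathcal{N}$ with a union of reduced classes modulo $u^3$. By Claim 7 and inclusion--exclusion, finite unions of the sets $\mathcal{E}'_u$ have densities.

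Let $N=2+u(n-2)\in\mathcal{E}'_u\setminus\mathcal{E}_u$, and let $\ell>u$ be a prime congruent to $1$ modulo $4$. Then $\ell$ divides neither $N$ nor $n$, so $N$ avoids the two distinct classes $0$ and $2-2u$ modulo $\ell$. By Claim 7, the upper density of $\mathcal{E}'_u\setminus\mathcal{E}_u$ is at most the product of $1-1/(\ell-1)$ over any finite set of such primes. Hence it is zero, and Claim 8 follows.

\s

{\bf Claim 9.} The upper density of $\bigcup_{u>U}\mathcal{E}_u$ tends to zero as $U\to\infty$.

\s

Shiu's theorem \cite{Shiu}, applied to the indicator function of $\mathcal{N}$, shows that a reduced class modulo $q\leqslant X^{1/2}$ contains $O\big(X/(\varphi(q)\sqrt{\log X})\big)$ elements of $\mathcal{N}$ up to $X$, with an absolute implied constant. So the sets $\mathcal{E}_u$ with $U<u\leqslant(\log X)^2$ together contain
$$O\bigg(\frac{X}{\sqrt{\log X}}\sum_{u>U,\ u\ \mathrm{odd}}\frac1{\varphi(uu^*)}\bigg)$$
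elements up to $X$. The sum tends to zero as $U\to\infty$, by \eqref{sum}.

If $2+u(n-2)\leqslant X$ and $n\geqslant5$, then $un\leqslant2X$. As $u^*$ divides $n$, the set $\mathcal{E}_u$ has at most $2X/(uu^*)$ elements up to $X$. So the remaining sets contribute at most
$$\sum_{u>(\log X)^2}\frac{2X}{uu^*}\leqslant\frac{2X}{\log X}\sum_{u\geqslant1}\frac1{u^{1/2}u^*}=O\left(\frac X{\log X}\right),$$
since the last series has Euler factors $1+O(\ell^{-3/2})$. Claim 9 follows.

\s

By Claims 8 and 9, the union of all the sets $\mathcal{E}_u$ has a density, equal to the limit of the densities of the finite unions. By Claim 7 and \eqref{sum}, it is less than one. So the set in \eqref{crit} has positive density in $\mathcal{N}$, and Corollary \ref{csharp} is proved.

\begin{thebibliography}{99}

\bibitem{AQ}
{\sc M. Artebani and S. Quispe,} {\em Fields of moduli and fields of definition of odd signature curves}, Arch. Math. (Basel) {\bf 99} (2012), 333--344.

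\bibitem{AQR}
{\sc M. Artebani, S. Quispe and C. Reyes,} {\em Automorphism groups of pseudoreal Riemann surfaces}, J. Pure Appl. Algebra {\bf 221} (2017), 2383--2407.

\bibitem{BCC03}
{\sc E. Bujalance, F. J. Cirre and M. D. E. Conder,} {\em On extendability of group actions on compact Riemann surfaces}, Trans. Amer. Math. Soc. {\bf 355} (2003), 1537--1557.

\bibitem{BCC}
{\sc E. Bujalance, F. J. Cirre and M. D. E. Conder,} {\em Bounds on the orders of groups of automorphisms of a pseudo-real surface of given genus}, J. London Math. Soc. (2) {\bf 101} (2020), 877--906.

\bibitem{BCR}
{\sc E. Bujalance, F. J. Cirre and J. Rodr\'iguez,} {\em Abelian actions on pseudo-real Riemann surfaces}, Mediterr. J. Math. {\bf 20} (2023), article 184.

\bibitem{BCCo}
{\sc E. Bujalance, M. D. E. Conder and A. F. Costa,} {\em Pseudo-real Riemann surfaces and chiral regular maps}, Trans. Amer. Math. Soc. {\bf 362} (2010), 3365--3376.

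\bibitem{BC}
{\sc E. Bujalance and A. F. Costa,} {\em Automorphism groups of pseudo-real Riemann surfaces of low genus}, Acta Math. Sin. (Engl. Ser.) {\bf 30} (2014), 11--22.

\bibitem{BEGG}
{\sc E. Bujalance, J. J. Etayo, J. M. Gamboa and G. Gromadzki,} {\em Automorphism groups of compact bordered Klein surfaces}, Lecture Notes in Math. {\bf 1439}, Springer, 1990.

\bibitem{DE}
{\sc P. D\`ebes and M. Emsalem,} {\em On fields of moduli of curves}, J. Algebra {\bf 211} (1999), 42--56.

\bibitem{De}
{\sc H. Delange,} {\em G\'en\'eralisation du th\'eor\`eme de Ikehara}, Ann. Sci. \'Ecole Norm. Sup. (3) {\bf 71} (1954), 213--242.

\bibitem{Ea}
{\sc C. J. Earle,} {\em On the moduli of closed Riemann surfaces with symmetries}, in: Advances in the Theory of Riemann Surfaces, Ann. of Math. Studies {\bf 66}, Princeton Univ. Press, 1971, 119--130.

\bibitem{HH}
{\sc H. Hammer and F. Herrlich,} {\em A remark on the moduli field of a curve}, Arch. Math. (Basel) {\bf 81} (2003), 5--10.

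\bibitem{Hu}
{\sc B. Huggins,} {\em Fields of moduli of hyperelliptic curves}, Math. Res. Lett. {\bf 14} (2007), 249--262.

\bibitem{JZ}
{\sc G. A. Jones and A. K. Zvonkin,} {\em A number-theoretic problem concerning pseudo-real Riemann surfaces}, arXiv:2401.00270.

\bibitem{Ko}
{\sc S. Koizumi,} {\em The fields of moduli for polarized abelian varieties and for curves}, Nagoya Math. J. {\bf 48} (1972), 37--55.

\bibitem{Kon}
{\sc A. Kontogeorgis,} {\em Field of moduli versus field of definition for cyclic covers of the projective line}, J. Th\'eor. Nombres Bordeaux {\bf 21} (2009), 679--692.

\bibitem{Mac}
{\sc C. Maclachlan,} {\em Abelian groups of automorphisms of compact Riemann surfaces}, Proc. London Math. Soc. (3) {\bf 15} (1965), 699--712.

\bibitem{Sh}
{\sc G. Shimura,} {\em On the field of rationality for an abelian variety}, Nagoya Math. J. {\bf 45} (1972), 167--178.

\bibitem{Shiu}
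{\sc P. Shiu,} {\em A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. {\bf 313} (1980), 161--170.

\bibitem{Si72}
{\sc D. Singerman,} {\em Finitely maximal Fuchsian groups}, J. London Math. Soc. (2) {\bf 6} (1972), 29--38.

\bibitem{Si80}
{\sc D. Singerman,} {\em Symmetries and pseudo-symmetries of hyperelliptic surfaces}, Glasgow Math. J. {\bf 21} (1980), 39--49.

\bibitem{Wi}
{\sc A. Wiman,} {\em \"Uber die hyperelliptischen Curven und diejenigen vom Geschlechte $p=3$, welche eindeutige Transformationen in sich zulassen}, Bihang K. Svenska Vet.-Akad. Handl. {\bf 21} (1895--96).

\end{thebibliography}
\end{document}
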